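# Generic rigidity of periodic frameworks in three dimensions is equivalent to Edmonds' problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time construction that turns any square matrix of integer affine forms into a triply periodic graph. The generic number of degrees of freedom of this graph in $\mathbb R^3$ equals the corank of the matrix. Deciding generic periodic rigidity in three dimensions is therefore equivalent to symbolic determinant identity testing, for both fixed and flexible lattices. In particular, a co-NP characterization would imply new circuit lower bounds. Deciding independence remains equally hard for periodic graphs that are nucleation-free and have a simple quotient. We also show, unconditionally, that no counting condition of the kind that characterizes periodic rigidity in the plane works in space.

## 1. Introduction

The problem of characterizing generic rigidity in three dimensions goes back to Maxwell. Independence of a graph can be certified by a random realization, so the question is whether dependence also has short certificates, and whether there is a deterministic polynomial-time test. Clinch, Jackson and Tanigawa [4] found such certificates for the maximal matroid in which every $K_5$ is a circuit. Graver's conjecture [6] would transfer them to the rigidity matroid. Cheng, Sitharam, Streinu and Sims [3] identified a central obstacle to an algorithm: graphs that have implied nonedges but no *nucleation*, that is, no rigid subgraph on five or more vertices.

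The same questions arise for the periodic frameworks that model crystals [1]. In the plane they have complete answers. Malestein and Theran [9] treated flexible lattices and Ross [11] treated fixed lattices. Both characterizations are sparsity counts, in which the bound for a subgraph depends on the rank of its group of periods. In every dimension, Whiteley [14] and Borcea and Streinu [2] determined which quotient graphs have *some* rigid periodic lift, and Tanigawa [12] characterized rigidity for body-bar frameworks with crystallographic symmetry. For a *given* periodic bar-joint graph in $\mathbb R^3$, the problem contains the finite one. It is natural to hope that a solution of the finite problem would extend to crystals, as it does in the plane.

We show that the periodic problem is as hard as any problem about the generic rank of a matrix of affine forms. *Edmonds' problem* [5] asks whether
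$$A(x)=A_0+x_1A_1+\dots+x_mA_m,\qquad A_k\in\mathbb Z^{N\times N},$$
is nonsingular over $\mathbb Q(x_1,\dots,x_m)$. Rigidity problems are usually regarded as structured special cases of it, which may be easier to derandomize; see Raz and Wigderson [10]. For three-dimensional crystals the special case turns out to be the general one.

These results do not decide the finite problem or Graver's conjecture. They show that no co-NP characterization of the finite problem can be extended to crystals without proving circuit lower bounds.

Building arithmetic out of linkages is an old idea, going back to Kempe [8]. The difficulty here is that the joints must be generic, so every auxiliary joint brings new indeterminates. Our two basic constructions make these indeterminates drop out. A similar elimination occurs in the $K_{2,3}$ blocks that Tyomkyn [13] uses for bipartite rigidity.

### 1.1. Organization

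Section 1.2 gives the definitions and Section 2 states the results. Section 3 introduces the first basic construction, the slider. Section 4 uses sliders to impose linear equations, and gives the second basic construction, which multiplies by an indeterminate. Sections 5–7 prove the theorems, and Section 8 lists open problems.

### 1.2. Background

A *colored graph* $G=(V,E)$ is a finite directed multigraph with a color $\gamma_e\in\mathbb Z^3$ on each edge. Its *lift* has vertex set $V\times\mathbb Z^3$. For each edge $e=u\to v$ and each $z\in\mathbb Z^3$, the lift has an edge joining $(u,z)$ to $(v,z+\gamma_e)$.

A periodic realization consists of an invertible matrix $L$ and points $p_v\in\mathbb R^3$. It places $(v,z)$ at $L(p_v+z)$. A periodic infinitesimal motion gives $(v,z)$ the velocity $\dot p_v+\dot Lz$. Put $q_v=L^{\mathsf T}\dot p_v$ and $M=L^{\mathsf T}\dot L$. The length of the edge $e=u\to v$ is preserved to first order exactly when
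$$(p_v+\gamma_e-p_u)\cdot(q_v-q_u+M\gamma_e)=0. \tag{1}$$
These equations do not involve $L$. Their solutions are the *flexes* of $G$, their coefficient matrix is the *rigidity matrix*, and the vectors in its left kernel are the *stresses*. Throughout, $p$ is *generic*: its coordinates are algebraically independent over $\mathbb Q$.

We treat the two standard models together.

- With a **flexible lattice**, $M$ is arbitrary. The trivial flexes are $q_v=c+Mp_v$ with $M$ skew-symmetric, and the *Maxwell count* is $3|V|+3$.
- With a **fixed lattice**, $M=0$. The trivial flexes are the translations, and the *Maxwell count* is $3|V|-3$.

Let $\operatorname{dof}(G)$ be the dimension of the space of flexes modulo trivial flexes. The graph is *rigid* if $\operatorname{dof}(G)=0$, *independent* if it has no nonzero stress, and *minimally rigid* if both hold. If $|E|$ equals the Maxwell count, then the stress space has dimension $\operatorname{dof}(G)$.

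For $F\subseteq E$, let $\rho(F)$ be the rank of the subgroup of $\mathbb Z^3$ generated by the signed color sums of the cycles in $F$.

For finite graphs we use the terminology of [3]. A nonedge is *implied* if adding it does not increase the generic rank in $\mathbb R^3$. A colored graph is *nucleation-free* if its lift has no finite subgraph on at least five vertices that is generically rigid in $\mathbb R^3$.

**Notation and conventions.** We write $e_1,e_2,e_3$ for the standard basis and use superscripts for coordinates. Equation (1) depends only on differences of the points $p_v$. We therefore translate so that a distinguished vertex $o$ has $p_o=0$; the other coordinates remain algebraically independent.

## 2. Contributions

All statements hold in both lattice models. Our main result represents every symbolic matrix by a periodic graph.

**Theorem 1 (Universality).** *Given $N\times N$ integer matrices $A_0,\dots,A_m$, one can construct in polynomial time a loopless colored graph $G_A$ with the following properties. Its colors lie in $\{-1,0,1\}^3$, its number of edges equals the Maxwell count, and*
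$$\operatorname{dof}(G_A)=N-\operatorname{rank}A(x).$$

**Corollary 1 (Equivalence with Edmonds' problem).** *Each of independence, rigidity and minimal rigidity of $\mathbb Z^3$-colored graphs is equivalent to Edmonds' problem under polynomial-time many-one reductions.*

Combinatorial approaches to rigidity often proceed by finding and contracting rigid clusters [3]. The next theorem shows that the full difficulty is present in graphs that have no finite rigid cluster on five or more vertices.

**Theorem 2 (Universality without nucleations).** *Given $A_0,\dots,A_m$, one can construct in polynomial time a colored graph $H_A$ with the following properties. It is nucleation-free, it has no loops or parallel edges, and its colors lie in $\{-1,0,1\}^3$. Its stress space has dimension $N-\operatorname{rank}A(x)$.*

Kabanets and Impagliazzo [7] proved the following. If the identically singular matrices $A(x)$ can be recognized in NP, then either $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or the permanent has no polynomial-size arithmetic formulas. Combining this with Theorems 1 and 2 gives the next corollary.

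**Corollary 2 (Good characterizations imply lower bounds).** *Suppose that generic periodic rigidity in $\mathbb R^3$ is in co-NP, or that independence of nucleation-free simple colored graphs is in co-NP. Then $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$, or the permanent has no polynomial-size arithmetic formulas.*

Corollary 2 does not rule out a good characterization. Our last theorem does rule out one of the planar type, since the counts in [9, 11] depend only on the quotient graph and the function $\rho$.

**Theorem 3 (Counts do not suffice).** *There is a graph with two $\mathbb Z^3$-colorings that have the same value of $\rho(F)$ for every edge set $F$. One coloring is minimally rigid, and the other is dependent and not rigid.*

## 3. Warm-up: the ground and the slider

We first remove the trivial flexes and the motion of the lattice. For a fixed lattice, the *ground* is the single vertex $o$. For a flexible lattice, it consists of vertices $o,o'$ and nine edges $o\to o'$ with colors
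$$0,\quad \pm e_1,\quad \pm e_2,\quad \pm e_3,\quad e_1+e_2,\quad e_1+e_3 .$$

**Lemma 1 (The ground is rigid).** *The ground is rigid, and its number of edges equals the Maxwell count.*

*Proof.* The edge counts are immediate, and rigidity needs proof only for a flexible lattice. Given a flex, put $\delta=p_{o'}-p_o$ and $w=q_{o'}-q_o$. The polynomial
$$f(\gamma)=(\delta+\gamma)\cdot(w+M\gamma)$$
has degree at most two and vanishes at the nine colors. Vanishing at $0$ and $\pm e_i$ removes its constant, linear and square terms. The last two colors remove two of the three mixed terms. Hence $f$ is a multiple of the product of the second and third coordinates of $\gamma$.

Since $f(-\delta)=0$ and $\delta$ is generic, $f=0$. The quadratic part of $f$ now shows that $M$ is skew-symmetric, and the linear part gives $w=M\delta$. Thus the flex is trivial. ∎

Let $G$ contain the ground. Call a flex *grounded* if $M=0$ and $q$ vanishes on the ground. By Lemma 1, every flex is uniquely the sum of a trivial flex and a grounded flex. So the space $\mathcal F(G)$ of grounded flexes has dimension $\operatorname{dof}(G)$. For grounded flexes, (1) becomes
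$$(p_v+\gamma_e-p_u)\cdot(q_v-q_u)=0. \tag{2}$$

**Definition 1 (Imposing equations).** An enlargement $G'\supseteq G$ *imposes* $k$ given linear equations on $\mathcal F(G)$ if:

(i) it adds $s$ vertices and $3s+k$ edges, for some $s$; and

(ii) restriction is a bijection from $\mathcal F(G')$ onto the set of solutions of those equations in $\mathcal F(G)$.

An enlargement that imposes zero equations is *neutral*.

Let $u\ne v$ be vertices and let $t\in\mathbb Z^3\setminus\{0\}$. A *$t$-slider* between $u$ and $v$ consists of a new vertex $w$, two edges $u\to w$ with colors $0$ and $t$, and two edges $v\to w$ with colors $0$ and $t$.

**Lemma 2 (Sliders).** *A $t$-slider between $u$ and $v$ imposes the equation $t\cdot(q_u-q_v)=0$.*

*Proof.* The slider adds one vertex and four edges. Subtracting the equations (2) for parallel edges shows that the four new equations are equivalent to
$$t\cdot(q_w-q_u)=0,\qquad (p_w-p_u)\cdot(q_w-q_u)=0,$$
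$$t\cdot(q_w-q_v)=0,\qquad (p_w-p_v)\cdot(q_w-q_v)=0.$$
The vectors $t$, $p_w-p_u$ and $p_w-p_v$ are linearly independent, because $u\neq v$ and $p$ is generic. So the first, second and fourth equations determine $q_w$ uniquely, whatever $q_u$ and $q_v$ are. Given the first equation, the third says that $t\cdot(q_u-q_v)=0$. ∎

The imposed equation has integer coefficients, although every joint is generic. This is where dimension three is used. In the plane, two parallel edges with different colors already force their endpoints to have the same velocity.

## 4. Constructions for linear equations and multiplication

Let $t_1,t_2,t_3\in\mathbb Z^3$ be linearly independent, and let $v_1,v_2,v_3$ be existing vertices, not necessarily distinct. To *define a vertex $h$ by* $(t_1,v_1),(t_2,v_2),(t_3,v_3)$ is to add a new vertex $h$ and, for each $i$, a $t_i$-slider between $h$ and $v_i$. This adds four vertices and twelve edges. By Lemma 2 the enlargement is neutral, and $q_h$ is the unique solution of
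$$t_i\cdot q_h=t_i\cdot q_{v_i}\qquad(i=1,2,3).$$

An *integer form* on $G$ is a linear combination of the coordinates $q_v^i$ with integer coefficients. A vertex $r$ is a *register* for a form $\varphi$ if $q_r=\varphi(q)\,(1,1,1)$ for every grounded flex $q$.

**Lemma 3 (Integer equations).** *For every integer form $\varphi$ there is an enlargement that imposes $\varphi(q)=0$. It can be constructed in time polynomial in the bit length of $\varphi$. It has no new loops, and its new colors lie in $\{-1,0,1\}^3$.*

*Proof.* A vertex defined by
$$(e_1-e_2,\,o),\qquad (e_2-e_3,\,o),\qquad (e_i,\,u)$$
is a register for the coordinate $q_u^i$. Taking $u=o$ gives a register for $0$.

Suppose that $r$ and $r'$ are registers for $\varphi_1$ and $\varphi_2$; we allow $r=r'$. Define $h$ by
$$(e_1,\,r),\qquad (e_2,\,r'),\qquad (e_1\pm e_2-e_3,\,o).$$
Then $q_h=(\varphi_1,\ \varphi_2,\ \varphi_1\pm\varphi_2)$. A register for $q_h^3$ is therefore a register for $\varphi_1\pm\varphi_2$.

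Each addition or subtraction thus costs a neutral enlargement of constant size. Expanding the coefficients of $\varphi$ in binary gives a register for $\varphi$ after polynomially many such steps. An $e_1$-slider between this register and $o$ then imposes $\varphi(q)=0$. ∎

Next we multiply by an indeterminate. It is essential that the *same* indeterminate can be used any number of times. Call a vertex $a$ outside the ground *pinned* if $q_a=0$ in every grounded flex, and put
$$\xi_a=p_a^1/p_a^2 .$$

**Lemma 4 (Multiplication).** *Let $a$ be pinned and let $\varphi$ be an integer form on $G$. There is a neutral enlargement $G'$, and an integer form $\psi$ on $G'$, such that*
$$\psi(q)=\xi_a\,\varphi(q)\qquad\text{for all } q\in\mathcal F(G').$$
*The enlargement satisfies the same bounds on time, loops and colors as in Lemma 3.*

*Proof.* Add vertices $b$ and $b'$, and join each of them to $o$ and to $a$ by edges of color $0$. We have $p_o=0$ and $q_o=q_a=0$. So the four new equations say that $q_b$ is orthogonal to $p_a$ and $p_b$, and that $q_{b'}$ is orthogonal to $p_a$ and $p_{b'}$. Equivalently,
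$$q_b\in\langle p_a\times p_b\rangle,\qquad q_{b'}\in\langle p_a\times p_{b'}\rangle .$$

The vectors $p_a,p_b,p_{b'}$ are linearly independent, so these are two distinct lines in the plane $p_a^\perp$. Hence
$$(q_b,q_{b'})\mapsto s:=q_b+q_{b'}$$
is a bijection from the allowed pairs onto $p_a^\perp$. This plane does not depend on $p_b$ or $p_{b'}$.

Now use Lemma 3 to impose the two integer equations
$$s^1=\varphi(q),\qquad s^3=0 .$$
Since $p_a^2\neq0$, exactly one $s\in p_a^\perp$ satisfies them, and it has $s^2=-\xi_a\varphi(q)$. Thus every grounded flex of $G$ extends uniquely.

We added two vertices and four edges and then imposed two equations, so the edge count is that of a neutral enlargement. Take $\psi=-q_b^2-q_{b'}^2$. ∎

## 5. Representing a symbolic matrix

*Proof of Theorem 1.* Start with the ground and perform the following steps.

1. Add vertices $u_1,\dots,u_N$. Join each of them to $o$ by an $e_2$-slider and an $e_3$-slider. The grounded flexes are now parametrized freely by $y\in\mathbb R^N$, where $y_j=q_{u_j}^1$. The number of edges is $N$ less than the Maxwell count.

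2. For $k=1,\dots,m$, define a vertex $a_k$ by $(e_1,o),(e_2,o),(e_3,o)$. Each $a_k$ is pinned. Put $\xi_k=\xi_{a_k}$.

3. For every $k$ and $j$, apply Lemma 4 to $a_k$ and $y_j$. This gives an integer form $\psi_{kj}$ that equals $\xi_ky_j$ on all grounded flexes.

4. For $i=1,\dots,N$, use Lemma 3 to impose
$$\sum_j (A_0)_{ij}\,y_j+\sum_{k,j}(A_k)_{ij}\,\psi_{kj}=0 .$$

Call the resulting graph $G_A$. It is constructed in polynomial time, it is loopless, and its colors lie in $\{-1,0,1\}^3$.

Steps 2 and 3 are neutral, and Step 4 imposes $N$ equations. So the number of edges of $G_A$ equals the Maxwell count. Moreover, $q\mapsto y$ is an isomorphism
$$\mathcal F(G_A)\cong\ker A(\xi_1,\dots,\xi_m).$$
The numbers $\xi_k$ are ratios of disjoint pairs of algebraically independent coordinates, so they are algebraically independent. Therefore $\operatorname{rank}A(\xi)=\operatorname{rank}A(x)$, and the theorem follows. ∎

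*Proof of Corollary 1.* For $G_A$ the three properties coincide, and by Theorem 1 they hold exactly when $A(x)$ is nonsingular.

Conversely, the entries of a rigidity matrix $R$ are integer affine forms in $p$. Independence and rigidity each say that $\operatorname{rank}R\ge r$ for an explicit $r$. Minimal rigidity is independence together with the Maxwell count.

Let $R$ have size $\alpha\times\beta$. We may assume $r\le\min(\alpha,\beta)$, since otherwise the answer is no. Let $X$ and $Y$ be matrices of new indeterminates, of sizes $\alpha\times(\alpha-r)$ and $(\beta-r)\times\beta$. Then $\operatorname{rank}R\ge r$ exactly when
$$\begin{pmatrix}R&X\\Y&0\end{pmatrix}$$
is nonsingular. This is an instance of Edmonds' problem. ∎

**Remark 1.** The same reduction works for forced symmetry under any of the 230 space groups, with the group acting freely on the joints. Replace the ground by a finite minimally rigid quotient graph for that group. Such a graph exists, because the complete graph on two orbits has only trivial symmetric flexes. All other edges in the construction are colored by translations. In coordinates given by a basis of the translation lattice, their equations on grounded flexes are again (2).

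## 6. Removing nucleations

A *butterfly* is $K_5$ with two disjoint edges removed. A *ring of butterflies* is obtained by joining butterflies cyclically along their nonedges, which are called *hinges*. We use the following fact.

**Lemma 5 ([3, Theorem 1]).** *The ring $R_7$ of seven butterflies is generically independent in $\mathbb R^3$. It is nucleation-free, and each of its hinges is an implied nonedge.*

*Proof of Theorem 2.* Replace each edge $e=u\to v$ of $G_A$ by its own copy of $R_7$, identifying the two ends of one hinge with $u$ and $v$. Call the other vertices of the copy *internal*. Direct the edges of the copy at $v$ towards $v$ and give them color $\gamma_e$. Give its other edges color $0$.

Call the result $H_A$. It has no loops or parallel edges, since $u\ne v$ and the hinge is a nonedge.

*Stresses.* Consider the copy that replaces $e$. Place its hinge at $p_u$ and $p_v+\gamma_e$, and each internal vertex $w$ at $p_w$. This is a generic finite realization of $R_7$. The corresponding rows of the periodic rigidity matrix are the rows of the finite rigidity matrix, with the hinge velocities taken to be $q_u$ and $q_v+M\gamma_e$.

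Let $\omega$ be a linear combination of these rows that vanishes on the internal columns. It is a linear functional of the two hinge velocities, and it vanishes on all rigid motions of $\mathbb R^3$. It is therefore a multiple $c(\omega)$ of the row of a bar joining the ends of the hinge. After the substitution above, that row is the row of $e$ in $G_A$.

The map $c$ is injective because $R_7$ is independent. It is surjective because the hinge is implied. Internal columns occur in only one copy, so applying $c$ to every copy gives an isomorphism from the stress space of $H_A$ onto that of $G_A$. By Theorem 1, this space has dimension $N-\operatorname{rank}A(x)$.

*Nucleations.* Suppose that the lift of $H_A$ has a finite generically rigid subgraph $J$ on at least five vertices. Then $J$ is 3-connected. Every edge of the lift has an internal endpoint, so $J$ contains an internal vertex of some lifted copy of $R_7$.

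The two hinge vertices separate the internal vertices of this copy from the rest of the lift. Hence $J$ lies inside the copy, which contradicts Lemma 5. ∎

## 7. Colorings with the same counts

*Proof of Theorem 3.* Fix an integer $s\ge1$. Start with the ground and add a vertex $u$, joined to $o$ by an $e_2$-slider and an $e_3$-slider. Put $y=q_u^1$.

As in Lemma 3, build a register $r$ for $y$. By $s$ doublings, build a register $r'$ for $2^sy$. Define $h$ by $(e_1,r'),(e_2,r),(e_3,o)$, so that
$$q_h=(2^sy,\ y,\ 0).$$
Finally, add a $(1,-k,0)$-slider between $h$ and $o$, and call the resulting colored graph $G_k$.

The underlying graph of $G_k$ does not depend on $k$. It has $\ell=O(s)$ edges, and $\ell$ equals the Maxwell count. The last slider imposes $(2^s-k)y=0$. So $G_k$ is minimally rigid for $k\ne2^s$, while $G_{2^s}$ is dependent and not rigid.

It remains to compare the functions $\rho$. Only two colors depend on $k$, and only in their second coordinate. The color sum of any cycle therefore has the form $z+\varepsilon ke_2$, where $z\in\mathbb Z^3$ and $\varepsilon\in\mathbb Z$ do not depend on $k$, and every coordinate of $z$ has absolute value at most $\ell$.

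Consider a matrix whose columns are such color sums. The parameter $k$ occurs in only one row. So every minor has the form $\lambda+\mu k$ with $\lambda,\mu\in\mathbb Z$ and $|\lambda|\le6\ell^3$. For $k>6\ell^3$, such a minor vanishes only if $\lambda=\mu=0$.

Thus, for every edge set $F$, the value $\rho(F)$ is the same for all $k>6\ell^3$. Since $\ell=O(s)$, we can choose $s$ with $2^s>6\ell^3$. The colorings $G_{2^s+1}$ and $G_{2^s}$ then have the required properties. ∎

## 8. Open problems

- Lemma 4 uses sliders in three independent lattice directions. What is the complexity of generic rigidity in $\mathbb R^3$ for frameworks that are periodic in only one or two directions?
- The degree of the vertex $a_k$ grows with the number of multiplications by $x_k$. Does the equivalence with Edmonds' problem hold for graphs of bounded degree?
- Is there a finite point group for which generic forced-symmetric rigidity in $\mathbb R^3$ is equivalent to Edmonds' problem?
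- A slider implies a linear constraint that is not the constraint of any bar. Is there a natural class of periodic graphs that excludes such constraints and has a characterization in the style of [4]?
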